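\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Multi-Source Shortest Paths without Hopsets,\\ via Source Halving and Boolean Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=(V,E,w)$ be a weighted undirected graph on $n$ vertices, with a set $S$ of $n^r$ sources. Elkin and Neiman proved that $(1+\eps)$-approximate shortest paths for $S\times V$ can be found deterministically in time $\tO(n^{\omega(r)}+|E|\cdot n^{o(1)})$, for constant $\eps>0$. Here $n^{\omega(r)}$ is the cost of one $n^r\times n$ by $n\times n$ matrix product. Their proof rests on hopsets, on approximate distance products, and on a reduction of the aspect ratio.

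We give a short proof from first principles. The algorithm recurses on a set of at most $|S|/2$ new sources, and then alternates Dijkstra's algorithm on a sparse subgraph with Boolean matrix products. It builds no hopset, makes no random choices, and handles arbitrary nonnegative weights directly. Its running time is $\tO(n^{\omega(r)}/\eps^{7})$, so the term $|E|\cdot n^{o(1)}$ disappears as well.
\end{abstract}

\section{Introduction}

In the problem of {\em $(1+\eps)$-approximate shortest paths} (henceforth, $(1+\eps)$-ASP) for $S\times V$, the input is an undirected $n$-vertex graph $G=(V,E,w)$ with nonnegative weights, a set $S\subseteq V$ of $n^r$ {\em sources}, where $0\le r\le 1$, and a parameter $0<\eps<1$. For each $s\in S$ and $v\in V$ one must output a number between the distance $d(s,v)$ and $(1+\eps)\cdot d(s,v)$.

We first recall what is known about this problem and state our result. Then we explain the proof and where its ideas come from.

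\subsection{Centralized Model}

Running Dijkstra's algorithm from every source takes $\tO(|S|\cdot n^2)$ time on dense graphs. Zwick \cite{Z02} approximates all distances in $\tO(n^{\omega(1)}/\eps)$ time when the weights are polynomially bounded, and Bringmann et al.\ \cite{BKW19} obtain this bound for undirected graphs with any weights.

The main theorem of Elkin and Neiman \cite[Theorem 3]{EN20} covers every number of sources. For each $\kappa\ge 1$ it gives a deterministic algorithm with running time\footnote{The formula displayed in that theorem has the minimum of the two terms. The abstract and the proof in \cite{EN20} give their sum. The minimum is a misprint, since the output size $|S|\cdot n$ can be polynomially larger than $|E|\cdot n^{1/\kappa}$.}
\begin{equation}\label{eq:EN}
\tO\left(n^{\omega(r)}\cdot(\kappa/\eps)^{O(\kappa)}+|E|\cdot n^{1/\kappa}\right),
\end{equation}
after which each path can be reported in time proportional to its number of edges. This theorem continues to serve as a black box (e.g., in \cite{SS26}), and we know of no earlier proof of it that avoids hopsets.

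Recently, Saha, Xu and Ye \cite{SXY26} used a new graph decomposition to compute {\em exact} distances for $S\times V$ in randomized time $M\cdot n^{\omega(r)+o(1)}$, for weights in $\{1,\dots,M\}$. Because of the factor $M$, this does not imply \eqref{eq:EN}. They, and also Kogan and Parter \cite{KP26}, solve multi-source reachability in directed graphs in $\tO(n^{\omega(r)})$ time.

We show that $(1+\eps)$-ASP for $S\times V$ can be solved deterministically, with path reporting, in time $\tO(n^{\omega(r)}/\eps^7)$ (Theorem~\ref{thm:main}). This implies \eqref{eq:EN} for all $\kappa$ at once. Our purpose is the simplicity of the proof, and we have not optimized the power of $\eps$. To compute distances we use only sorting, Dijkstra's algorithm and Boolean matrix multiplication. To report paths we also need witnesses for matrix products, as does \cite{EN20}. Table~\ref{table:tools} compares the two proofs. The separate PRAM and Congested Clique theorems of \cite{EN20} are not treated here.

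\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Issue & Tool in \cite{EN20} & This paper\\
\hline
Paths with many edges & path-reporting hopsets \cite{EN19} & Lemma~\ref{lem:centers} and Claim~\ref{claim:main}\\
\hline
Determinism & another hopset construction \cite{HKN16} & nothing further\\
\hline
Distance products & scaling and long integers \cite{Z02} & Lemma~\ref{lem:product}\\
\hline
Large weights & aspect ratio reduction \cite{KS97} & nothing further\\
\hline
\end{tabular}
\caption{The results that \cite{EN20} imports, and what replaces them.}\label{table:tools}
\end{table}

\subsection{Technical Overview}

In \cite{EN20}, following \cite{CDKL19}, the graph is first augmented by a hopset, so that all distances are approximated by paths with few edges. Each matrix product then advances by one edge along these paths. We leave the graph as it is, and spend matrix products on only a few edges of each path.

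We pick a set $A$ of at most $|S|/2$ {\em centers}, and solve the problem for $A\times V$ recursively. Write $\rho(v)$ for the distance from $v$ to $A$, and call an edge entering $v$ {\em light} if its weight is below $\rho(v)/2$. A greedy choice of $A$ leaves $O(n^2/|S|)$ light edges. So all the sources together can run Dijkstra's algorithm on the light edges in $\tO(n^2)$ time.

Now take a shortest path of length $\Delta$ from a source $s$, and let $R\approx(\log n)/\eps$. If $s$ is within $\Delta/R$ of a center, a detour through that center suffices. Otherwise, such a detour still brings us to the last vertex of the path that is within $\Delta/R$ of a center. Beyond that vertex, any edge $(u,v)$ that is not light weighs more than $\Delta/(2R)$. Hence there are fewer than $2R$ such edges. We cross them with matrix products, and leave the rest to Dijkstra's algorithm. Moreover, for such an edge both $\rho(s)$ and $\rho(v)$ lie between $\Delta/R$ and $3\Delta$. So these two numbers tell us how to round row $s$ and column $v$ in the product, and there is no need to enumerate distance scales.

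Much of this framework is classical. Hierarchies in which fewer sources search denser subgraphs, analyzed by a detour at the last missing edge, are due to Aingworth et al.\ \cite{ACIM99} and Dor, Halperin and Zwick \cite{DHZ00}. Light edges in weighted graphs come from \cite{CZ01,BK06}, and were combined with matrix multiplication in \cite{BK07}. There the detour costs an amount proportional to the weight of the missing edge, which may be comparable to $\Delta$. Our greedy choice of centers is the ball packing used for density nets \cite{CDG06}, and rounding before multiplying follows \cite{Z02}. Individual searches alternate with shared matrix products in the warm-up algorithm of \cite{SXY26}. In \cite{SS26}, vertices are grouped by their distance to a sampled set before taking distance products.

The alternative ``either a center is near, or we advance a long way'' also drives the shortest hopset analyses we know \cite{HP19,EN19}, which build on \cite{TZ06}. In those analyses each level cuts the path into many pieces, and the number of hops is multiplied from level to level. Here each level makes a single detour, and the costs of the levels add up. What we contribute is this combination of one detour with few products, and the use of $\rho$ as the unit of rounding.

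\subsection{Organization}

Section~\ref{sec:prel} proves two elementary lemmas. Section~\ref{sec:MSP} contains the algorithm and its analysis. Appendix~\ref{sec:wit} verifies, for completeness, that the standard theorem on witnesses holds for rectangular matrices.

\section{Preliminaries}\label{sec:prel}

The graph is simple and need not be connected. Arithmetic operations and comparisons on weights have unit cost, and $\tO$ hides powers of $\log n$. We write $d(v,A)=\min_{a\in A}d(v,a)$, where a minimum over the empty set is $\infty$. An $S\times V$ matrix $D$ is a {\em $c$-approximation} if $d(s,v)\le D_{sv}\le c\cdot d(s,v)$ for all $s\in S$ and $v\in V$.

\paragraph{Matrix Multiplication and Distance Product.}
As in \cite{EN20}, $n^{\omega(r)}\ge n^2$ denotes the number of operations in an $n^r\times n$ by $n\times n$ matrix product. All our products have this shape, possibly after padding with zero rows. The {\em distance product} of an $S\times V$ matrix $D$ and a $V\times V$ matrix $W$ is given by $(D\star W)_{sv}=\min_u\{D_{su}+W_{uv}\}$. We approximate it by rounding each row of $D$ and each column of $W$ in a unit of its own.

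\begin{lemma}\label{lem:product}
Let the entries of $D$ and $W$, and the units $a_s$ $(s\in S)$ and $b_v$ $(v\in V)$, lie in $[0,\infty]$. Let $K\ge 1$ be an integer. Using $K^2$ Boolean products and $O(K^2n^2)$ further time, one can compute a matrix $C\ge D\star W$ such that
\[
C_{sv}\le D_{su}+W_{uv}+a_s+b_v\qquad\text{whenever } D_{su}\le Ka_s \text{ and } W_{uv}\le Kb_v~.
\]
\end{lemma}

\begin{proof}
For $x,y\in\{1,\dots,K\}$ define Boolean matrices by $X^{(x)}_{su}=[D_{su}\le xa_s]$ and $Y^{(y)}_{uv}=[W_{uv}\le yb_v]$. Set
\[
C_{sv}=\min\{xa_s+yb_v~:~(X^{(x)}Y^{(y)})_{sv}=1\}~.
\]
Each candidate value is at least $D_{su}+W_{uv}$ for some $u$, so $C\ge D\star W$. Given $u$ as in the statement, take the least $x$ and $y$ with $X^{(x)}_{su}=Y^{(y)}_{uv}=1$. Then $xa_s\le D_{su}+a_s$ and $yb_v\le W_{uv}+b_v$.
\end{proof}

\paragraph{Witnesses.}
A {\em witness} for the entry $(s,v)$ of a Boolean product $XY$ is an index $u$ with $X_{su}=Y_{uv}=1$. The next result is needed only for reporting paths. Alon and Naor state it for square matrices; see Appendix~\ref{sec:wit} for the rectangular case.

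\begin{theorem}[\cite{AN96}]\label{thm:wit}
Witnesses for all nonzero entries of an $n^r\times n$ by $n\times n$ Boolean product can be found deterministically in $\tO(n^{\omega(r)})$ time.
\end{theorem}

\paragraph{Centers.}
The following lemma supplies the sources for the recursive call.

\begin{lemma}\label{lem:centers}
For any integer $k\ge 1$, one can find in $\tO(n^2)$ time a set $A\subseteq V$ with $|A|\le n/k$, such that each vertex $v$ has fewer than $k$ incident edges of weight less than $d(v,A)/2$.
\end{lemma}

\begin{proof}
Only vertices of degree at least $k$ need attention. For such a vertex $v$, let $N(v)$ consist of the other endpoints of its $k$ lightest edges, and let $\tau(v)$ be the largest weight among these edges. Scan these vertices in nondecreasing order of $\tau$, and add $v$ to $A$ if $N(v)$ is disjoint from $N(a)$ for every $a$ already in $A$.

The sets $N(a)$, $a\in A$, are disjoint and have size $k$, so $|A|\le n/k$. A scanned vertex $v$ either joins $A$, or $N(v)$ meets $N(a)$ for some $a\in A$ with $\tau(a)\le\tau(v)$. In both cases $d(v,A)\le 2\tau(v)$, and fewer than $k$ edges at $v$ weigh less than $\tau(v)$.
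\end{proof}

\section{Multi-Source Shortest Paths}\label{sec:MSP}

Fix $\ell=\lfloor\log_2 n\rfloor+1$ and $R=\lceil 13\ell/\eps\rceil$ for the entire recursion. Let $W_{uv}=w(u,v)$ if $\{u,v\}\in E$, and $W_{uv}=\infty$ otherwise.

Given a set $A$ of centers, let $\rho(v)=d(v,A)$ and let $p(v)$ be a center nearest to $v$. One run of Dijkstra's algorithm from the set $A$ finds all of these. If $\rho(v)=\infty$, any expression involving $p(v)$ is read as $\infty$. We regard each edge as two opposite arcs. The arc $(u,v)$ is {\em light} if $w(u,v)<\rho(v)/2$, and {\em heavy} otherwise. Let $d_L$ denote distance in the directed graph of light arcs. The procedure is given in Algorithm~\ref{alg:ASP}.

\begin{algorithm}[ht]
\caption{$\texttt{ASP}(S)$}\label{alg:ASP}
\begin{algorithmic}[1]
\STATE If $S=\emptyset$, return the empty matrix;
\STATE Let $A$ be given by Lemma~\ref{lem:centers} with $k=\lceil 2n/|S|\rceil$, and compute $\rho$ and $p$;
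\STATE $D'\leftarrow\texttt{ASP}(A)$;
\STATE For $s\in S$, set $D_{ss}\leftarrow 0$, and $D_{sv}\leftarrow\min\{\rho(s)+D'_{p(s),v}\,,~\rho(v)+D'_{p(v),s}\}$ for $v\ne s$;
\FOR{$i$ from $0$ to $2R-1$}
\STATE {\em Light step:} $D_{sv}\leftarrow\min_u\{D_{su}+d_L(u,v)\}$ for all $s\in S$ and $v\in V$;
\STATE {\em Heavy step:} $D\leftarrow\min\{D,C\}$ entrywise, where $C$ is given by Lemma~\ref{lem:product} with $a_s=\rho(s)/R^2$, $b_v=\rho(v)/R^2$ and $K=3R^3$;
\ENDFOR
\RETURN $D$;
\end{algorithmic}
\end{algorithm}

The light step is carried out by running Dijkstra's algorithm on the light arcs once for each $s\in S$, with row $s$ of $D$ as the initial labels. The next claim bounds the loss in one level of the recursion.

\begin{claim}\label{claim:main}
If $D'$ is a $c$-approximation for some $1\le c\le 2$, then the returned matrix $D$ is a $(c+13/R)$-approximation.
\end{claim}

\begin{proof}
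Entries of $D$ never increase. By the triangle inequality, the symmetry of $d$, and $C\ge D\star W$, they never drop below the true distances. For the upper bound, fix $s\in S$ and $t\in V$ with $\Delta=d(s,t)<\infty$. Let $\pi$ be a shortest path directed from $s$ to $t$, and put $\theta=\Delta/R$.

Let $z$ be the last vertex of $\pi$ with $\min\{\rho(s),\rho(z)\}\le\theta$, or $z=s$ if there is none. We have $d(p(s),z)\le d(s,z)+\rho(s)$ and $d(p(z),s)\le d(s,z)+\rho(z)$. So after line 4,
\begin{equation}\label{eq:start}
D_{sz}\le\theta+c\cdot(d(s,z)+\theta)\le c\cdot d(s,z)+3\theta~.
\end{equation}

Let $(u,v)$ be a heavy arc on the part of $\pi$ from $z$ to $t$. The choice of $z$ and the definition of a heavy arc give
\begin{equation}\label{eq:heavy}
\theta<\rho(v)\le 2w(u,v)\le 2\Delta
\qquad\text{and}\qquad
\theta<\rho(s)\le d(s,v)+\rho(v)\le 3\Delta~.
\end{equation}
In particular $w(u,v)>\Delta/(2R)$, so the number $h$ of these arcs is less than $2R$. Deleting them splits this part of $\pi$ into consecutive paths $\pi_0,\dots,\pi_h$ of light arcs (some may be single vertices). We show by induction on $i\le h$ that after the light step of iteration $i$,
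\begin{equation}\label{eq:ind}
D_{sq}\le c\cdot d(s,q)+(3+5i/R)\cdot\theta\qquad\text{for every vertex $q$ of $\pi_i$}~.
\end{equation}

It suffices that the bound hold at the first vertex of $\pi_i$ before this light step. Indeed, $\pi$ is a shortest path and $c\ge1$, so the light step then extends the bound along $\pi_i$. For $i=0$ the required bound is \eqref{eq:start}.

Suppose that \eqref{eq:ind} holds for some $i<h$, and let $(u,v)$ be the heavy arc from $\pi_i$ to $\pi_{i+1}$. By \eqref{eq:ind}, $R\ge13$ and the lower bounds in \eqref{eq:heavy},
\[
D_{su}\le 2\Delta+13\theta\le 3R\theta\le 3R\rho(s)=Ka_s
\qquad\text{and}\qquad
w(u,v)\le R\theta\le 3R\rho(v)=Kb_v~.
\]
Thus Lemma~\ref{lem:product} applies to $s,u,v$. By the upper bounds in \eqref{eq:heavy}, its error is $a_s+b_v\le 5\Delta/R^2=5\theta/R$. So after the heavy step of iteration $i$,
\[
D_{sv}\le c\cdot d(s,u)+(3+5i/R)\cdot\theta+w(u,v)+5\theta/R\le c\cdot d(s,v)+(3+5(i+1)/R)\cdot\theta~.
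\]
This completes the induction. Taking $i=h$ and $q=t$ gives $D_{st}\le c\Delta+13\theta=(c+13/R)\cdot\Delta$.
\end{proof}

Since $|A|\le n/k\le|S|/2$, at most $\ell$ calls have a nonempty set of sources. The empty matrix is a $1$-approximation. Applying Claim~\ref{claim:main} from the deepest call upwards, the approximation factor never exceeds $1+13\ell/R\le 1+\eps\le 2$. Hence the output is a $(1+\eps)$-approximation.

\paragraph{Running time.}
In each call, lines 2 and 4 take $\tO(n^2)$ time. By Lemma~\ref{lem:centers} there are at most $n(k-1)\le 2n^2/|S|$ light arcs, so a light step takes $|S|\cdot\tO(n+n^2/|S|)=\tO(n^2)$ time. A heavy step takes $9R^6$ Boolean products and $O(R^6n^2)$ further time. There are at most $2R\ell$ iterations in all. The total is $O(\ell R^7)=O(\eps^{-7}\log^8n)$ Boolean products and $\tO(n^2/\eps^7)$ further time.

\paragraph{Reporting paths.}
With each finite value assigned to an entry $D_{sv}$ we keep an $s$--$v$ path of at most that length. (As in \cite{EN20}, paths are formed by concatenation and may repeat vertices.) In line 4 we join a path kept for $D'$ to a shortest path between a vertex and its center, reversing one of the two. Each relaxation in Dijkstra's algorithm, including the run from $A$, appends one edge to a kept path. When a heavy step sets $D_{sv}$ to $xa_s+yb_v$, Theorem~\ref{thm:wit} provides a witness $u$ for $(X^{(x)}Y^{(y)})_{sv}$. We append the edge $(u,v)$ to the path that $D_{su}$ had before the step.

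Thus each new nonempty path can be stored as a constant-size record that is never modified. The record holds the length of the path, and either a single edge, or pointers to the records of two nonempty paths with a direction bit for each. A path with $m$ edges unfolds into a full binary tree with $m$ leaves, so it can be listed in $O(m)$ time. At the end we output the stored lengths, which lie between $d(s,v)$ and $D_{sv}$.

We have proved the following.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an undirected $n$-vertex graph with arbitrary nonnegative weights, a set $S$ of $n^r$ sources with $0\le r\le 1$, and $0<\eps<1$, solves $(1+\eps)$-ASP for $S\times V$ in time
\[
\tO(n^{\omega(r)}/\eps^7)~.
\]
Afterwards, for any pair in $S\times V$ at finite distance, a path whose length equals the estimate can be listed in time proportional to its number of edges.
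\end{theorem}

For every $\kappa\ge1$ we have $\eps^{-7}\le(\kappa/\eps)^{7\kappa}$, so Theorem~\ref{thm:main} contains the bound \eqref{eq:EN}.

If only distances are required, any algorithm for Boolean products may be used. Conversely, Dor et al.\ \cite{DHZ00} reduce a Boolean product to approximating distances within any factor less than $2$. So for fixed $0<\eps<1$, computing $(1+\eps)$-approximate distances for $S\times V$ has the same complexity as an $|S|\times n$ by $n\times n$ Boolean product, up to polylogarithmic factors.

\begin{thebibliography}{ACIM99}

\bibitem[ACIM99]{ACIM99}
D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
{\em SIAM J. Comput.}, 28(4):1167--1181, 1999.

\bibitem[AN96]{AN96}
N.~Alon and M.~Naor.
Derandomization, witnesses for Boolean matrix multiplication and construction of perfect hash functions.
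{\em Algorithmica}, 16(4--5):434--449, 1996.

\bibitem[BK06]{BK06}
S.~Baswana and T.~Kavitha.
Faster algorithms for approximate distance oracles and all-pairs small stretch paths.
In {\em FOCS}, pages 591--602, 2006.

\bibitem[BK07]{BK07}
P.~Berman and S.~P. Kasiviswanathan.
Faster approximation of distances in graphs.
In {\em WADS}, 2007.

\bibitem[BKW19]{BKW19}
K.~Bringmann, M.~K\"unnemann, and K.~W\c{e}grzycki.
Approximating APSP without scaling: equivalence of approximate min-plus and exact min-max.
In {\em STOC}, 2019.

\bibitem[CDG06]{CDG06}
T.-H.~H. Chan, M.~Dinitz, and A.~Gupta.
Spanners with slack.
In {\em ESA}, 2006.

\bibitem[CDKL19]{CDKL19}
K.~Censor-Hillel, M.~Dory, J.~H. Korhonen, and D.~Leitersdorf.
Fast approximate shortest paths in the congested clique.
In {\em PODC}, pages 74--83, 2019.

\bibitem[CZ01]{CZ01}
E.~Cohen and U.~Zwick.
All-pairs small-stretch paths.
{\em J. Algorithms}, 38(2):335--353, 2001.

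\bibitem[DHZ00]{DHZ00}
D.~Dor, S.~Halperin, and U.~Zwick.
All-pairs almost shortest paths.
{\em SIAM J. Comput.}, 29:1740--1759, 2000.

\bibitem[EN19]{EN19}
M.~Elkin and O.~Neiman.
Linear-size hopsets with small hopbound, and constant-hopbound hopsets in RNC.
In {\em SPAA}, pages 333--341, 2019.

\bibitem[EN20]{EN20}
M.~Elkin and O.~Neiman.
Centralized, parallel, and distributed multi-source shortest paths via hopsets and rectangular matrix multiplication.
arXiv:2004.07572, 2020. Also in {\em STACS}, 2022. Theorem numbers refer to the arXiv version.

\bibitem[HKN16]{HKN16}
M.~Henzinger, S.~Krinninger, and D.~Nanongkai.
A deterministic almost-tight distributed algorithm for approximating single-source shortest paths.
In {\em STOC}, pages 489--498, 2016.

\bibitem[HP19]{HP19}
S.-E. Huang and S.~Pettie.
Thorup--Zwick emulators are universally optimal hopsets.
{\em Inf. Process. Lett.}, 142:9--13, 2019.

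\bibitem[KP26]{KP26}
S.~Kogan and M.~Parter.
Multi-source reachability in near-optimal time.
arXiv:2606.25612, 2026.

\bibitem[KS97]{KS97}
P.~N. Klein and S.~Subramanian.
A randomized parallel algorithm for single-source shortest paths.
{\em J. Algorithms}, 25(2):205--220, 1997.

\bibitem[SS26]{SS26}
L.~Saggi and A.~Sapir.
Smallest multiplicative stretch for an $\alpha$-APASP below $\tO(n^\omega)$ runtime.
arXiv:2611.04736, 2026.

\bibitem[SXY26]{SXY26}
B.~Saha, Y.~Xu, and C.~Ye.
Almost optimal multiple source shortest paths and reachability.
arXiv:2606.26554, 2026.

\bibitem[TZ06]{TZ06}
M.~Thorup and U.~Zwick.
Spanners and emulators with sublinear distance errors.
In {\em SODA}, 2006.

\bibitem[Zwi02]{Z02}
U.~Zwick.
All pairs shortest paths using bridging sets and rectangular matrix multiplication.
{\em J. ACM}, 49(3):289--317, 2002.

\end{thebibliography}

\appendix

\section{Witnesses for Rectangular Products}\label{sec:wit}

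The method of \cite{AN96} is to halve the set of candidate witnesses repeatedly, searching a small sample space at each step. The following version of their argument shows that the shape of the matrices plays no role.

\begin{proof}[Proof of Theorem~\ref{thm:wit}]
Identify $V$ with $\{1,\dots,n\}$ and put $L=\lceil\log_2(6n)\rceil$. For an entry $e$ of the product and a set $U\subseteq V$, let $c_e(U)$ be the number of witnesses for $e$ in $U$. One integer matrix product computes $c_e(U)$ for all $e$. A second one, with column $u$ of $X$ multiplied by $u$, computes the sum of these witnesses. This sum is itself a witness when $c_e(U)=1$.

Choose uniformly and independently one of the first $L^2$ primes $q$, a bit string $b$ as long as the binary expansion of the largest of them, and a bit $\sigma$. There are $\poly(\log n)$ outcomes. Let $H$ consist of those $u$ for which the inner product of $b$ with the binary expansion of $u\bmod q$ has parity $\sigma$. Each $u$ lies in $H$ with probability $1/2$. Two distinct elements are congruent modulo $q$ with probability at most $1/L$, as their difference has at most $L$ prime divisors. If they are not congruent, both lie in $H$ with probability $1/4$. Overall, both lie in $H$ with probability at most $\gamma=(1+1/L)/4$.

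Every nonzero entry $e$ has an integer $1\le m\le L$ for which $\mu_e=c_e(V)/2^m$ lies in $(1/12,1/6]$. Fix $m$, let $F$ be the set of such entries that still lack a witness, and define
\[
\Phi_j(U)=\sum_{e\in F}\Big(2^{-j}c_e(U)-\gamma^j c_e(U)(c_e(U)-1)\Big)~.
\]
The probabilities above give $\mathbb{E}[\Phi_{j-1}(U\cap H)]\ge\Phi_j(U)$. Start with $U=V$. For $j=m,\dots,1$, try all outcomes of $H$, and replace $U$ by the set $U\cap H$ that maximizes $\Phi_{j-1}$. Since $\gamma^m\le 3\cdot4^{-m}$, the final set $U$ satisfies
\[
\sum_{e\in F}c_e(U)(2-c_e(U))=\Phi_0(U)\ge\Phi_m(V)\ge\sum_{e\in F}(\mu_e-3\mu_e^2)\ge|F|/24~.
\]
A term on the left equals $1$ if $c_e(U)=1$, and is at most $0$ otherwise. So we obtain witnesses for at least $|F|/24$ entries of $F$. Repeating this $O(\log n)$ times for each $m$ finds a witness for every nonzero entry, using $\poly(\log n)$ matrix products in total.
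\end{proof}

\end{document}
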